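\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{cite}

\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}[section]

\def\B{\mathbf{B}}
\def\C{\mathbf{C}}
\def\D{\mathbf{D}}
\def\Eb{\mathbf{E}}
\def\G{\mathbf{G}}
\def\I{\mathbf{I}}
\def\Pb{\mathbf{P}}
\def\V{\mathbf{V}}
\def\W{\mathbf{W}}
\def\X{\mathbf{X}}
\def\Y{\mathbf{Y}}
\def\Z{\mathbf{Z}}
\def\e{\mathbf{e}}
\def\lb{\mathbf{l}}
\def\rb{\mathbf{r}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\z{\mathbf{z}}
\def\Lam{\boldsymbol{\Lambda}}
\def\Ep{\mathbb{E}}
\def\hc{\mathsf{H}}
\def\Sc{\mathcal{S}}
\def\Tdl{T_{\mathrm{dl}}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\var}{var}
\newcommand{\nm}[1]{\|#1\|}

\begin{document}

\title{A Short Proof that Coding Beats Replication for Parallel Iterative Linear Solvers}
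\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When many linear inverse problems are solved in parallel before a deadline, a few slow workers can account for most of the error. Yang, Grover and Kar proved that, if the workers' errors are sufficiently variable, a Fourier code with weighted least-squares decoding makes better use of spare workers than replication does. Their proof is a concentration analysis of the Schur complement of a random Toeplitz matrix. In this paper, we prove the theorem by computing a single expectation. We compare weighted least squares with an explicit decoder that corrects each worker's output using one parity check. The result is a closed-form bound on the mean-squared error at every block length and every rate, and the theorem is its limiting case. The proof uses no concentration inequality and no eigenvalue localization. It applies to every generator matrix with orthonormal rows and columns of equal norm, and it relaxes the condition on the number of spare workers from $o(\sqrt n)$ to $o(n)$.
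\end{abstract}

\begin{IEEEkeywords}
Coded computing, stragglers, iterative linear solvers, weighted least squares, tight frames
\end{IEEEkeywords}

\section{Introduction}

A parallel computation is often held up by its slowest workers, the ``stragglers'' \cite{dean}. One remedy is to replicate tasks. Another, rooted in algorithm-based fault tolerance \cite{huang}, is to encode the tasks so that late results can be treated as erasures \cite{lee,dutta}. For iterative linear solvers, such as the power iteration for personalized PageRank, a straggler still holds a useful approximation when the deadline arrives. Yang, Grover and Kar \cite{ygk,ygknips} therefore proposed to encode $k$ problems into $n$, to treat the unfinished results as noisy observations, and to decode by weighted least squares.

Their main result for a fixed deadline \cite[Theorem~IV.4]{ygk} is as follows. Let $\mu$ and $v$ be the mean and variance, over the random worker speed, of the mean-squared error (MSE) of one worker. With a Fourier code and $n-k=o(\sqrt n)$, each spare worker asymptotically lowers the total MSE by at least $v/\mu$. Under replication it lowers the MSE by at most $\mu$. Thus coding wins when $v>\mu^2$.

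The proof in \cite{ygk} first bounds the MSE by $\trace[(\G\Lam^{-1}\G^\hc)^{-1}]$, using vectorization and Kronecker products. Here $\G$ is the generator matrix and $\Lam$ is the diagonal matrix of the workers' errors. The inverse is then written as a Schur complement in a random Toeplitz matrix. One block of that matrix is controlled through Parseval's identity, the variance of the sample variance and Chebyshev's inequality. A second block is controlled through Gershgorin's theorem and Markov's inequality, and this step is the source of the condition $n-k=o(\sqrt n)$. Later papers on coded iterative solvers \cite{substitute,haddadpour} study other schemes, and we know of no other proof of the theorem.

Is it necessary to estimate a random inverse matrix at all? The trace above is the minimum of a quadratic cost over all decoders, so any one decoder gives an upper bound. We choose a decoder in which the weight of each worker's correction depends on that worker's speed alone. Its expected cost then factors by independence and can be written down exactly.

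The tools are classical. The minimum property of weighted least squares is Aitken's form of the Gauss--Markov theorem \cite{aitken}. Choosing among the decoders of a redundant expansion is the choice of a dual frame, which has been studied for noise and erasures in \cite{goyal,leng}; see \cite{haikin} for frames as analog codes. Separating one observation from all the others is the leave-one-out idea of regression, used for example in \cite{mourtada} to bound the expected trace of an inverse matrix. The algorithm, the bound \eqref{eq:trace} and the bound \eqref{eq:rep} for replication are due to \cite{ygk}. We prove every inequality that we use.

The contributions of this paper are:
\begin{itemize}
\item a direct proof of the MSE bound of \cite[Theorem~III.1]{ygk}, in a form that allows any comparison decoder (Theorem~\ref{thm:mse});
\item a closed-form bound on the coded MSE for all $k<n$, obtained from one such decoder (Theorem~\ref{thm:finite});
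\item as its limit, the main theorem of \cite{ygk} under weaker hypotheses (Theorem~\ref{thm:main}).
\end{itemize}
A second comparison decoder gives the error exponents of \cite{ygk} for long deadlines (Theorem~\ref{thm:exp}). That result is not used for the main theorem.

\section{System Model and Problem Formulation}

Throughout, $\nm{\cdot}$ is the Euclidean or Frobenius norm. The conjugate transpose $(\cdot)^\hc$ replaces the transpose of \cite{ygk}, since Fourier matrices are complex.

\subsection{Preliminaries on Iterative Solvers with Stragglers}

We are given $k$ linear inverse problems with inputs $\rb_1,\ldots,\rb_k$. The solution $\x_a^*\in\mathbb{R}^N$ of the $a$-th problem is the fixed point of the iteration
\begin{equation}\label{eq:iter}
\x^{(l+1)}=\B\x^{(l)}+\mathbf{K}\rb_a .
\end{equation}
After $l$ steps the error is $\B^l\e_a$, where $\e_a=\x_a^{(0)}-\x_a^*$. There are $n>k$ workers. Worker $j$ completes $l_j$ steps before the deadline $\Tdl$, and we write $\lb=[l_1,\ldots,l_n]$. The assumptions are those of \cite{ygk}.

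\begin{assumption}\label{ass:sol}
The solutions $\x_a^*$ are i.i.d.\ with covariance $\C_E$ and are independent of $\lb$. Each initial estimate $\x_a^{(0)}$ equals their common mean.
\end{assumption}

The $\e_a$ are therefore independent and centered, with covariance $\C_E$. Define
\begin{equation}\label{eq:s}
\begin{gathered}
c(l)=\trace[\B^l\C_E(\B^\top)^l]=\nm{\B^l\C_E^{1/2}}^2,\\
s_j=c(l_j),\qquad \Lam=\diag[s_1,\ldots,s_n].
\end{gathered}
\end{equation}
Thus $s_j$, written $\trace(\C(l_j))$ in \cite{ygk}, is the MSE of worker $j$ on an uncoded problem. We suppose $s_j>0$, as the decoder below requires.

\begin{assumption}\label{ass:time}
The counts $l_1,\ldots,l_n$ are i.i.d., with a law $f$ that does not depend on $n$.
\end{assumption}

Under Assumption~\ref{ass:time}, $\Ep_f$ denotes expectation over both the solutions and $\lb$. We write $s=s_1$, $\mu=\Ep_f[s]$ and $v=\var_f[s]$. Both moments are taken to be finite. This is automatic when \eqref{eq:iter} converges, because $c(l)$ is then bounded.

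\subsection{Preliminaries on Codes}

A generator matrix is a $k\times n$ real or complex matrix $\G$ of rank $k$. Its rate and its redundancy are
\[
R=k/n,\qquad p=1-R=(n-k)/n .
\]

\begin{definition}
The matrix $\G$ is \emph{balanced} if $\G\G^\hc=\I_k$ and every column of $\G$ has squared norm $R$.
\end{definition}

In frame terminology, the columns form an equal-norm Parseval frame. Any $k$ rows of the unitary $n\times n$ Fourier matrix form a balanced matrix, because every entry has squared modulus $1/n$.

\section{Coded Computing of Linear Inverse Problems}

\subsection{The Algorithm of Yang, Grover and Kar}

Algorithm~\ref{alg} recalls the scheme. Its error is $\Eb_{\mathrm{coded}}=\hat\X-\X^*$, where $\X^*=[\x_1^*,\ldots,\x_k^*]$.

\begin{algorithm}[!h]
\caption{Coded linear solver \cite{ygk}}\label{alg}
\begin{algorithmic}
\STATE {\bfseries Encoding:} Give worker $j$ the input $\sum_a G_{aj}\rb_a$ and the initial estimate $\sum_a G_{aj}\x_a^{(0)}$.
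\STATE {\bfseries Parallel computing:} Each worker runs \eqref{eq:iter} on its own input until time $\Tdl$. Collect the outputs as $\Y=[\y_1,\ldots,\y_n]$.
\STATE {\bfseries Decoding:} Return $\hat\X=\Y\W$, where
\begin{equation}\label{eq:W}
\W=\Lam^{-1}\G^\hc(\G\Lam^{-1}\G^\hc)^{-1}.
\end{equation}
\end{algorithmic}
\end{algorithm}

\subsection{Bounding the Error by a Comparison Decoder}

We call an $n\times k$ matrix $\V$ a \emph{decoder} if $\G\V=\I_k$. It may depend on $\lb$. The matrix $\W$ is a decoder.

\begin{theorem}\label{thm:mse}
Suppose Assumption~\ref{ass:sol} holds, and let $\sigma$ be the largest eigenvalue of $\G^\hc\G$. Then, for every decoder $\V$,
\begin{align}
\Ep[\nm{\Eb_{\mathrm{coded}}}^2\,|\,\lb]
&\le\sigma\trace[(\G\Lam^{-1}\G^\hc)^{-1}]\label{eq:trace}\\
&\le\sigma\nm{\Lam^{1/2}\V}^2.\label{eq:compare}
\end{align}
\end{theorem}

\begin{proof}
By linearity, $\y_j=\sum_aG_{aj}(\x_a^*+\B^{l_j}\e_a)$. Since $\G\W=\I_k$, column $b$ of $\Eb_{\mathrm{coded}}$ is
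\[
\sum_{a=1}^k\Big(\sum_{j=1}^nG_{aj}W_{jb}\B^{l_j}\Big)\e_a .
\]
Put $\Z_j=W_{jb}\B^{l_j}\C_E^{1/2}$. The $\e_a$ are independent and centered, so the mean squared norm of this column, given $\lb$, is
\[
\sum_{a}\Big\|\sum_jG_{aj}\Z_j\Big\|^2
\overset{(a)}{\le}\sigma\sum_j\nm{\Z_j}^2
=\sigma\sum_js_j|W_{jb}|^2,
\]
where (a) is the inequality $\nm{\G\z}^2\le\sigma\nm{\z}^2$, applied to each matrix entry separately. Summing over $b$ gives $\sigma\nm{\Lam^{1/2}\W}^2$. This is the right side of \eqref{eq:trace}, because $\W^\hc\Lam\W=(\G\Lam^{-1}\G^\hc)^{-1}$. Next,
\[
\W^\hc\Lam(\V-\W)=(\G\Lam^{-1}\G^\hc)^{-1}\G(\V-\W)=\mathbf{0}.
\]
Hence $\nm{\Lam^{1/2}\V}^2=\nm{\Lam^{1/2}\W}^2+\nm{\Lam^{1/2}(\V-\W)}^2$, which proves \eqref{eq:compare}.
\end{proof}

\section{Comparison with Uncoded and Replicated Computation}

\subsection{Coded versus uncoded computation before a deadline}

The uncoded scheme gives problem $a$ to worker $a$, so
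\begin{equation}\label{eq:unc}
\Ep[\nm{\Eb_{\mathrm{uncoded}}}^2\,|\,\lb]=\sum_{a=1}^ks_a,
\quad
\Ep_f[\nm{\Eb_{\mathrm{uncoded}}}^2]=k\mu .
\end{equation}
For a scheme with $n$ workers and error $\Eb$, define the \emph{gain per spare worker}
\[
\Delta=\frac{\Ep_f[\nm{\Eb_{\mathrm{uncoded}}}^2]-\Ep_f[\nm{\Eb}^2]}{n-k}.
\]

\begin{theorem}\label{thm:finite}(Finite-length bound)
Suppose Assumptions~\ref{ass:sol} and~\ref{ass:time} hold and $\G$ is balanced. Then, for all $1\le k<n$,
\begin{equation}\label{eq:finite}
\Ep_f[\nm{\Eb_{\mathrm{coded}}}^2]\le k\,\Ep_f\Big[\frac{\mu s}{ps+R\mu}\Big].
\end{equation}
Equivalently,
\begin{equation}\label{eq:gain}
\Delta_{\mathrm{coded}}\ge R^2\,\Ep_f\Big[\frac{(s-\mu)^2}{ps+R\mu}\Big].
\end{equation}
\end{theorem}

\begin{proof}
The matrix $\Pb=\I_n-\G^\hc\G$ is an orthogonal projection with $\G\Pb=\mathbf{0}$ and $P_{jj}=p$. The diagonal of $\Pb^\hc\Pb=\Pb$ gives
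\begin{equation}\label{eq:P}
\sum_{i\ne j}|P_{ij}|^2=p-p^2=pR .
\end{equation}
Let $\D=\diag[t_1,\ldots,t_n]$ and define
\begin{equation}\label{eq:V}
\V=(\I_n-\Pb\D)\G^\hc,\qquad t_j=\frac{s_j}{ps_j+R\mu}.
\end{equation}
Then $\G\V=\I_k$, so $\V$ is a decoder. Here $\sigma=1$, and multiplication by $\G^\hc$ does not increase the Frobenius norm. Thus \eqref{eq:compare} gives
\begin{align*}
\Ep[\nm{\Eb_{\mathrm{coded}}}^2\,|\,\lb]
&\le\nm{\Lam^{1/2}(\I_n-\Pb\D)}^2\\
&=\sum_{j=1}^n\Big[s_j(1-pt_j)^2+t_j^2\sum_{i\ne j}s_i|P_{ij}|^2\Big].
\end{align*}
Taking the expectation over $\lb$,
\begin{align*}
\Ep_f[\nm{\Eb_{\mathrm{coded}}}^2]
&\overset{(a)}{\le}n\,\Ep_f\big[s(1-pt_1)^2+pR\mu\,t_1^2\big]\\
&\overset{(b)}{=}n\,\Ep_f\Big[\frac{sR^2\mu^2+pR\mu s^2}{(ps+R\mu)^2}\Big]
=k\,\Ep_f\Big[\frac{\mu s}{ps+R\mu}\Big],
\end{align*}
where (a) uses \eqref{eq:P} and the independence of $t_j$ and $s_i$ for $i\ne j$, and (b) substitutes \eqref{eq:V}. This proves \eqref{eq:finite}. Since $p+R=1$, we have the identity
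\[
\frac{\mu s}{ps+R\mu}=\mu+R(s-\mu)-pR\,\frac{(s-\mu)^2}{ps+R\mu}.
\]
The term $R(s-\mu)$ has mean zero and $kp=(n-k)R$, so \eqref{eq:gain} follows from \eqref{eq:unc}.
\end{proof}

\begin{remark}
The decoder \eqref{eq:V} has a simple meaning. The exact outputs $\X^*\G$ satisfy the parity checks $\X^*\G\Pb=\mathbf{0}$. The $j$-th check predicts the output of worker $j$ from all the others, as $-p^{-1}\sum_{i\ne j}P_{ij}\y_i$. Column $j$ of $\Y(\I_n-\Pb\D)$ is the average of this prediction and of $\y_j$, with weights $pt_j$ and $1-pt_j$. The value of $t_j$ minimizes the quadratic $s_j(1-pt)^2+pR\mu t^2$, so a slow worker is mostly overwritten and a fast worker is mostly kept. This decoder appears only in the analysis, and Algorithm~\ref{alg} does not need to know $\mu$.
\end{remark}

\subsection{Coded versus replicated computation before a deadline}

Let $n-k<k$. Replication selects $n-k$ of the problems, without knowing the speeds or the solutions, and runs a second copy of each on a spare worker. The two rules of \cite{ygk} for merging the copies are (i) to keep the copy with more iterations, and (ii) to average the copies with weights proportional to $s_j^{-1/2}$. Under any rule, $k-(n-k)$ problems have no second copy, and each of them contributes $\mu$ to the MSE. Therefore
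\begin{equation}\label{eq:rep}
\Delta_{\mathrm{rep}}\le\mu .
\end{equation}

\begin{definition}[\cite{ygk}]
For $\rho>1$, the variable $s$ has the \emph{$\rho$-variance heavy-tail property} if $v>\rho\mu^2$.
\end{definition}

\begin{theorem}\label{thm:main}(Coding beats replication)
Suppose Assumptions~\ref{ass:sol} and~\ref{ass:time} hold, $1\le n-k=o(n)$, and $\G$ is balanced for each $n$. Then
\begin{equation}\label{eq:main1}
\liminf_{n\to\infty}\Delta_{\mathrm{coded}}\ge\frac{v}{\mu}.
\end{equation}
If $s$ also has the $\rho$-variance heavy-tail property, then
\begin{equation}\label{eq:main2}
\limsup_{n\to\infty}\Delta_{\mathrm{rep}}<\frac1\rho\liminf_{n\to\infty}\Delta_{\mathrm{coded}}.
\end{equation}
\end{theorem}

\begin{proof}
As $n\to\infty$, we have $p\to0$ and $R\to1$. The integrand in \eqref{eq:gain} is nonnegative and tends to $(s-\mu)^2/\mu$, so Fatou's lemma gives \eqref{eq:main1}. Then \eqref{eq:main2} follows from \eqref{eq:rep}, because $\mu<v/(\rho\mu)$.
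\end{proof}

Theorem~IV.4 of \cite{ygk} is the case in which $\G$ consists of Fourier rows and $n-k=o(\sqrt n)$. It is written there with ordinary limits. The proof there, like ours, bounds the lower limit of $\Delta_{\mathrm{coded}}$ and does not discuss convergence.

\begin{remark}
Theorem~\ref{thm:finite} also allows a comparison at a fixed length. Take the $(120,100)$ Fourier code used in the experiments of \cite{ygk}. Suppose that $s=1$ with probability $0.05$ and $s=10^{-3}$ otherwise. By \eqref{eq:finite}, the coded MSE is less than $0.27$ times the uncoded MSE. By \eqref{eq:rep}, the MSE of replication is at least $0.8$ times the uncoded MSE.
\end{remark}

\subsection{Comparison as the deadline $\Tdl\to\infty$}

We now fix $n$, $k$ and the speeds of the workers.

\begin{assumption}\label{ass:speed}
Worker $j$ needs a fixed time $\tau_j>0$ per iteration, so that $l_j=\lceil\Tdl/\tau_j\rceil$. The powers of $\B$ are bounded, and $c(l)^{1/l}\to\gamma^2$ for some $\gamma\in(0,1)$.
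\end{assumption}

The proof in \cite{ygk} takes $\C_E$ to be positive definite. In that case $c(l)$ is within constant factors of $\nm{\B^l}^2$, and by Gelfand's formula $\gamma$ is the spectral radius of $\B$. For PageRank with teleport probability $d$, that radius is $1-d$.

Let $\Sc$ be the set of the $k$ fastest workers, and let $\G_\Sc$ consist of the corresponding columns of $\G$. The \emph{error exponent} of a scheme is
\[
\eta=\liminf_{\Tdl\to\infty}-\frac1{\Tdl}\log\Ep[\nm{\Eb}^2\,|\,\lb].
\]
As in the proof in \cite{ygk}, the replicated problems form a uniformly random subset, and the expectation includes this choice.

\begin{theorem}\label{thm:exp}(Error exponents)
Suppose Assumptions~\ref{ass:sol} and~\ref{ass:speed} hold, $n-k<k$, and $\G_\Sc$ is invertible. Then
\[
\eta_{\mathrm{coded}}\ge\frac{2\log(1/\gamma)}{\max_{j\in\Sc}\tau_j},
\qquad
\eta_{\mathrm{rep}}=\eta_{\mathrm{uncoded}}=\frac{2\log(1/\gamma)}{\max_{j\le k}\tau_j},
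\]
and the last two exponents are limits. In particular, if $\max_{j\in\Sc}\tau_j<\max_{j\le k}\tau_j$, the ratio of the MSE of replication to the coded MSE tends to infinity.
\end{theorem}

\begin{proof}[Proof overview]
Apply \eqref{eq:compare} to the decoder that uses only the workers in $\Sc$. The details are in Section~\ref{app:exp}.
\end{proof}

This is \cite[Theorem~IV.5]{ygk}, with two conditions made explicit that its proof also needs. The first is the invertibility of $\G_\Sc$. It holds for $k$ consecutive Fourier rows, by the Vandermonde determinant. It does not follow from orthonormality of the rows, and it cannot simply be dropped, since $\G=[\I_k,\mathbf{0}]$ reproduces the uncoded scheme. The second is the condition for a strict gain. For distinct speeds, it says that the first $k$ workers are not exactly the $k$ fastest.

\section{Conclusions}

The advantage of coding over replication is already visible when each worker is corrected by one parity check. The cost of that decoder involves the code only through \eqref{eq:P}, and involves the speeds only two at a time. This explains why neither the Fourier structure nor concentration is needed. In fact, the proofs of Theorems~\ref{thm:finite} and~\ref{thm:main} hold unchanged when the $l_j$ are identically distributed and only pairwise independent. The bound \eqref{eq:finite} is the same for all balanced codes, so it does not settle the question raised in \cite{ygk} of which code is best.

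\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:exp}}\label{app:exp}

By Assumption~\ref{ass:speed}, $-\Tdl^{-1}\log s_j\to2\log(1/\gamma)/\tau_j$ for each $j$. A finite sum or maximum of such terms has the smallest of their exponents.

\textbf{1) Uncoded scheme.} The claim follows from \eqref{eq:unc}.

\textbf{2) Replication.} Each problem has no second copy with probability $1-(n-k)/k>0$. So the MSE is at least this constant times $\sum_{a\le k}s_a$.

For an upper bound, let $\beta\ge1$ bound the squared operator norms of all powers of $\B$, and suppose that problem $a$ is copied to worker $j$. Under rule (i), the retained copy has $l\ge l_a$ iterations, so its MSE is $c(l)\le\beta s_a$. Under rule (ii), the triangle inequality bounds the root-mean-square error by
\[
\frac{2}{s_a^{-1/2}+s_j^{-1/2}}\le2\sqrt{s_a}.
\]
The total MSE is therefore at most $\max(\beta,4)\sum_{a\le k}s_a$, and its exponent is that of the uncoded scheme.

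\textbf{3) Coded scheme.} Let the rows of $\V$ indexed by $\Sc$ form $\G_\Sc^{-1}$, and let its other rows be zero. Then $\G\V=\I_k$, and \eqref{eq:compare} gives
\[
\Ep[\nm{\Eb_{\mathrm{coded}}}^2\,|\,\lb]\le\sigma\nm{\G_\Sc^{-1}}^2\max_{j\in\Sc}s_j .
\]
The factor $\sigma\nm{\G_\Sc^{-1}}^2$ does not depend on $\Tdl$, which proves the bound on $\eta_{\mathrm{coded}}$. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{dean}
J.~Dean and L.~A. Barroso, ``The tail at scale,'' \emph{Commun. ACM}, vol.~56, no.~2, pp.~74--80, 2013.

\bibitem{huang}
K.-H. Huang and J.~A. Abraham, ``Algorithm-based fault tolerance for matrix operations,'' \emph{IEEE Trans. Comput.}, vol.~C-33, no.~6, pp.~518--528, 1984.

\bibitem{lee}
K.~Lee, M.~Lam, R.~Pedarsani, D.~Papailiopoulos, and K.~Ramchandran, ``Speeding up distributed machine learning using codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~3, pp.~1514--1529, 2018.

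\bibitem{dutta}
S.~Dutta, V.~Cadambe, and P.~Grover, ``Short-Dot: Computing large linear transforms distributedly using coded short dot products,'' in \emph{Advances in Neural Information Processing Systems}, vol.~29, 2016.

\bibitem{ygk}
Y.~Yang, P.~Grover, and S.~Kar, ``Coding method for parallel iterative linear solver,'' arXiv:1706.00163, 2017.

\bibitem{ygknips}
Y.~Yang, P.~Grover, and S.~Kar, ``Coded distributed computing for inverse problems,'' in \emph{Advances in Neural Information Processing Systems}, vol.~30, pp.~709--719, 2017.

\bibitem{substitute}
Y.~Yang, M.~Chaudhari, P.~Grover, and S.~Kar, ``Coded iterative computing using substitute decoding,'' arXiv:1805.06046, 2018.

\bibitem{haddadpour}
F.~Haddadpour, Y.~Yang, M.~Chaudhari, V.~R. Cadambe, and P.~Grover, ``Straggler-resilient and communication-efficient distributed iterative linear solver,'' arXiv:1806.06140, 2018.

\bibitem{aitken}
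A.~C. Aitken, ``On least squares and linear combination of observations,'' \emph{Proc. Roy. Soc. Edinburgh}, vol.~55, pp.~42--48, 1935.

\bibitem{goyal}
V.~K. Goyal, J.~Kova\v{c}evi\'c, and J.~A. Kelner, ``Quantized frame expansions with erasures,'' \emph{Appl. Comput. Harmon. Anal.}, vol.~10, no.~3, pp.~203--233, 2001.

\bibitem{leng}
J.~Leng, D.~Han, and T.~Huang, ``Optimal dual frames for communication coding with probabilistic erasures,'' \emph{IEEE Trans. Signal Process.}, vol.~59, no.~11, 2011.

\bibitem{haikin}
M.~Haikin, M.~Gavish, D.~G. Mixon, and R.~Zamir, ``Asymptotic frame theory for analog coding,'' arXiv:2108.12618, 2021.

\bibitem{mourtada}
J.~Mourtada, ``Exact minimax risk for linear least squares, and the lower tail of sample covariance matrices,'' arXiv:1912.10754, 2019.

\end{thebibliography}

\end{document}
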